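# Unit roots in vector moving averages: uniform likelihood bounds and limit theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard likelihood theory for vector ARMA models assumes that the moving average polynomial is nonsingular on the unit circle. This fails for the differences of every cointegrated system. We prove a finite-sample bound on the exact Gaussian likelihood that holds uniformly over all moving average polynomials of a given order. It requires only four moments and no identifiability, and it places the global maximum likelihood estimator within a bounded Bhattacharyya distance of the truth. We then find the rates and the limit law of the estimator for unit roots at any frequencies and with any partial multiplicities. The generalized likelihood ratio (GLR) test with cointegration as the null hypothesis has a limit that depends only on the dimension and the rank. With two or more cointegrating relations, the probability that the estimate piles up on the null hypothesis tends to zero.

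*AMS subject classification:* 62M10. *Keywords:* unit roots, vector moving average, cointegration, block Toeplitz matrices.

## 1. Introduction

This paper concerns Gaussian likelihood inference for time series whose moving average polynomial is singular on the unit circle. The simplest example is

$$X_t=Z_t-\theta_0Z_{t-1}. \tag{1.1}$$

For $|\theta_0|<1$ the maximum likelihood estimator (MLE) is asymptotically normal at rate $\sqrt n$. For $\theta_0=1$ the rate is $n$, the limit is not normal, and the MLE equals one with positive limiting probability. This is the pile-up effect; see Anderson and Takemura [1] and Davis and Dunsmuir [8]. The GLR test was developed by Davis, Chen and Dunsmuir [7].

These results use the explicit eigenvectors of the covariance matrix. Davis and Song [9] avoided them by integrating out initial values, and obtained the limit of a sequence of local maximizers for an MA(2) with one real unit root. They conjectured the same limit for the global maximizer. Complex and repeated roots, higher orders and ARMA models were left partly or wholly open.

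The problem matters most for the $d$-dimensional model

$$\Phi_0(\mathrm B)X_t=\Theta_0(\mathrm B)Z_t. \tag{1.2}$$

If $X_t=Y_t-Y_{t-1}$, then $Y_t$ is cointegrated exactly when $\Theta_0(1)$ is singular. Consistency of the MLE is known in the presence of unit roots (Hannan and Deistler [13]; see also Pötscher [21]), but the classical distribution theory of Dunsmuir and Hannan [10] excludes them.

On the autoregressive side there are the theorems of Chan and Wei [3] and Johansen [16]. On the moving average side, work on cointegration has dealt with score-type and point optimal tests (Shin [23], Nyblom and Harvey [19], Jansson [15]) or with estimation after the rank has been imposed (Chang, Jiang and Park [4]). We know of no rate or limit law for the unrestricted MLE in (1.2) when there are unit roots and $d>1$.

The main obstacle is global. Near a singular spectral density there are many different rates of convergence, and the covariance matrices are badly conditioned. Our first result controls all the rates together. Let $L_n$ be the exact Gaussian log-likelihood, and let $\Delta_n(f)$ be the Bhattacharyya distance between the Gaussian laws of $n$ observations with spectral densities $f$ and $f_0$. We show that

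$$\mathbf P\bigl\{L_n(f)-L_n(f_0)\le x-\tfrac14\Delta_n(f)\ \text{ for all } f\bigr\}\ge 1-C/x,\qquad 1\le x\le n. \tag{1.3}$$

Here $f$ and the true density $f_0$ range over all vector ARMA spectral densities of bounded order whose autoregressive roots stay away from the circle. The constant does not depend on $n$ or $f_0$, and the moving average roots are arbitrary. Bounds of this kind underlie the method of Ibragimov and Has'minskii [14]. For invertible but overparameterized scalar models, the likelihood ratio was studied by Dacunha-Castelle and Gassiat [6].

From (1.3) we obtain the limit law of the global MLE. Suppose that $\Theta_0$ has partial multiplicities $\nu_1,\dots,\nu_d$ at a unit root. In suitable coordinates, the $k$th derivative of the $(i,j)$ entry of the spectral density at that frequency is estimated at rate

$$n^{\nu_i+\nu_j-k},\qquad 0\le k<\nu_i+\nu_j. \tag{1.4}$$

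The limit is the MLE in a continuous-time model with a matrix polynomial spectral density. In identified models the remaining directions are asymptotically normal at rate $\sqrt n$.

The remaining sections are arranged as follows. Section 2 proves (1.3), and Section 3 develops the limit theory. Section 4 treats the GLR test for the cointegration rank. Section 5 discusses differencing and the scope of the results.

## 2. Vector ARMA with arbitrary moving average roots

Fix integers $d,s\ge1$ and $\rho\in(0,1)$, and write $z=e^{-i\lambda}$. Let $\mathcal A$ be the set of real polynomials $a(z)=\prod_{i=1}^s(1-\alpha_iz)$ with $|\alpha_i|\le\rho$. Let $\mathcal G_s$ be the set of $d\times d$ trigonometric polynomials $g=\sum_{|k|\le s}G_kz^k$ with real $G_{-k}=G_k'$, $g\ge0$ and $\det g\not\equiv0$. Put

$$\mathcal F=\{g/|a|^2: a\in\mathcal A,\ g\in\mathcal G_s\}.$$

We regard the pair $(a,g)$ as part of $f\in\mathcal F$. By the matrix Fejér–Riesz theorem [22], $g=\Theta\Theta^*$ for a real matrix polynomial $\Theta$ of degree at most $s$ with $\det\Theta(z)\ne0$ for $|z|<1$. Transposition gives a factorization $g=\Theta^*\Theta$ of the same kind.

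Let $T(h)$ be the convolution matrix with blocks $(2\pi)^{-1}\int e^{i(t-t')\lambda}h(\lambda)\,d\lambda$, and let $T_n(h)$ be its section on $[1,n]$. A finitely supported sequence $x$ is identified with $x(z)=\sum x_tz^t$, and $\|x\|_f^2=x^*T(f)x$. Shifts preserve this norm, and $\|x\|_f\asymp\|x\|_g$ when $f=g/|a|^2$.

The data $\mathbf X=(X_1',\dots,X_n')'$ have mean zero and covariance $T_n(f_0)$, where $f_0=g_0/|a_0|^2\in\mathcal F$. The log-likelihood is

$$L_n(f)=-\tfrac12\log\det T_n(f)-\tfrac12\mathbf X'T_n(f)^{-1}\mathbf X .$$

In this section we assume only that, for all matrices $M$,

$$\operatorname{var}(\mathbf X'M\mathbf X)\le\kappa\,\|T_n(f_0)^{1/2}MT_n(f_0)^{1/2}\|_2^2, \tag{2.1}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. This holds with $\kappa=2+\mathbf E|Z_1|^4$ if $X_t$ is a linear process in i.i.d. standardized vectors $Z_t$ of any dimension. Constants depend only on $d,s,\rho,\kappa$ and on their subscripts.

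Define

$$A_m(h)=T_m(f_0)^{-1/2}T_m(h)T_m(f_0)^{-1/2},\qquad |h|_m=\|A_m(h)\|_2 .$$

Let $\tau_1\le\dots\le\tau_{dm}$ be the logarithms of the eigenvalues of $A_m(f)$, and put

$$S_m=\sum\tau_i,\qquad \Delta_m=\tfrac12\sum\log\cosh(\tau_i/2),\qquad w_m=1+\max|\tau_i| .$$

Then $e^{-\Delta_m(f)}$ is the Hellinger affinity of $\mathrm N(0,T_m(f))$ and $\mathrm N(0,T_m(f_0))$.

### 2.1. Changing the sample size

The following lemma replaces explicit knowledge of the eigenvectors.

**Lemma 2.1.** *There are constants $m_0$ and $C$ with the following property. Let $f\in\mathcal F$ and $m\ge m_0$. Every $x$ supported in $[0,3m)$ can be written as $x=\sum_{j=0}^Jx^{(j)}$ with $J\le C$. Each $x^{(j)}$ is linear in $x$, is supported in a fixed interval of length at most $m/3$, and satisfies $\|x^{(j)}\|_f\le C\|x\|_f$.*

*Proof.* We may take $f=\Theta^*\Theta$, so that $\|x\|_f=\|\Theta x\|$ in $\ell^2$. With $D=ds$, write

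$$\delta=\det\Theta=\delta(0)\prod_{i=1}^D(1-\zeta_iz),\qquad |\zeta_i|\le1 .$$

Let $L=\lfloor(m/3-D)/(D+1)\rfloor$ and $J=\lceil(3m+s)/L\rceil$. For $m_0$ large, $L\ge1$ and $J\le C$. The polynomial

$$\delta_L(z)=\prod_{i=1}^D(1-\zeta_i^Lz^L)$$

is divisible by $\delta$ and is bounded by $2^D$ on the circle.

Let $y$ be the power series $\Theta x/\delta_L$ truncated to degree less than $JL$. Each factor of $1/\delta_L$ contributes at most $J$ terms with coefficients bounded by one, so $\|y\|\le J^D\|\Theta x\|$. Moreover $\Theta x=\delta_Ly+e$, where $e$ is supported in $[JL,(J+D)L)$.

Split $y=\sum_{j<J}y_j$ with $y_j$ supported in $[jL,(j+1)L)$, and set

$$x^{(j)}=(\delta_L/\delta)\,(\operatorname{adj}\Theta)\,y_j\quad(j<J),\qquad x^{(J)}=x-\sum_{j<J}x^{(j)} .$$

Then $\Theta x^{(j)}=\delta_Ly_j$ and $\Theta x^{(J)}=e$, which gives the norm bounds. For $j<J$ the support of $x^{(j)}$ has length at most $(D+1)L+D\le m/3$. The same is true of $x^{(J)}$, because it is a polynomial, $\delta x^{(J)}=(\operatorname{adj}\Theta)e$, and $\delta(0)\ne0$. ∎

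We enlarge $m_0$ when necessary. Apply the lemma to $f_0$ and to $f$, and use the triangle inequality. It follows that tripling $m$ increases $\tau_{dm}$ and $-\tau_1$ by at most $C$. In particular,

$$w_m\le w_{m'}\le w_m+C,\qquad m\le m'\le3m. \tag{2.2}$$

Next let $h$ be a trigonometric polynomial of degree at most $2s$. Decompose $x$ and $y$ by the lemma, applied to $f_0$. The form $x^{(i)*}T(h)y^{(j)}$ vanishes unless both pieces lie in one interval of length $m$. Hence

$$|h|_{3m}\le C|h|_m. \tag{2.3}$$

For $a\in\mathcal A$, let $\mathsf F_a$ map a block $(X_1,\dots,X_m)$ to $(a(\mathrm B)X_t)_{2s<t\le m}$. This filter loses $l=2ds$ dimensions. Under $f=g/|a|^2$ its output is uncorrelated with all observations preceding the block.

**Lemma 2.2.** *Let $f\in\mathcal F$ and $n_k=\lfloor n/2^k\rfloor$.*

*(a) For each $\eta>0$ there are $m_\eta$ and $C_\eta$ such that $w_m\le\eta\Delta_m+C_\eta$ for $m\ge m_\eta$.*

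*(b) If $n_k\ge m_0$, then*

$$|S_n-2^kS_{n_k}|+|\Delta_n-2^k\Delta_{n_k}|\le C\,2^kw_{n_k}. \tag{2.4}$$

*Proof.* (a) Fix $N$, and suppose that $\max|\tau_i|=\tau_{dm}$. The other case is symmetric. For $m$ large, the consequence of Lemma 2.1 noted above gives a nonzero $x$ with support of length $\lfloor m/N\rfloor-s$ and

$$\|x\|_f^2\ge e^{\tau_{dm}-C_N}\|x\|_{f_0}^2 .$$

We can place $N$ translates of $x$ in $[1,m]$ so that they are orthogonal for both $g$ and $g_0$. The same inequality then holds on their span, with a different $C_N$. So $N$ of the $\tau_i$ exceed $\tau_{dm}-C_N$, and $\Delta_m\ge N(w_m-C_N')/4$. Take $N\ge4/\eta$.

(b) Let $m'\in\{2m,2m+1\}$. Consider the vectors supported on the first two blocks of length $m$ whose second block lies in the ranges of both $\mathsf F_a'$ and $\mathsf F_{a_0}'$. They form a subspace of codimension at most $2l+d$. On it, the pair of forms $(T_{m'}(f),T_{m'}(f_0))$ agrees with the direct sum of two copies of $(T_m(f),T_m(f_0))$.

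By Cauchy interlacing, the eigenvalue counting functions of these two pairs differ by at most $C$. All the log-eigenvalues lie in $[-w_{m'},w_{m'}]$. The summands defining $S$ and $\Delta$ are 1-Lipschitz and vanish at zero, so

$$|S_{m'}-2S_m|+|\Delta_{m'}-2\Delta_m|\le Cw_{m'} .$$

Summing over the levels and using (2.2) bounds the left side of (2.4) by $C\sum_{i<k}2^i\{w_{n_k}+C(k-i)\}\le C2^kw_{n_k}$. ∎

### 2.2. The likelihood of a single block

Put $A=A_m(f-f_0)$ and $Y_a=T_m(f_0)^{1/2}\mathsf F_a'T_{m-2s}(f_0)^{-1/2}$. The matrix $Y_a$ is affine in $a$, with bounded coefficients, and its singular values lie in $[(1-\rho)^s,2^s]$. In whitened coordinates, the quadratic form in the likelihood of a filtered block has matrix

$$N(f)=Y_a\{Y_a'(I+A)Y_a\}^{-1}Y_a' .$$

The difference $(I+A)^{-1}-N(f)$ annihilates the range of $(I+A)Y_a$, so it has rank at most $l$. The nonzero eigenvalues of $N(f)$ are the reciprocals of those of the compression of $I+A$ to the range of $Y_a$. By interlacing,

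$$\operatorname{tr}N(f)\ge\sum_{i>l}e^{-\tau_i}. \tag{2.5}$$

Write $f=f_0+h/|aa_0|^2$, where $h$ has degree at most $2s$. Give the pairs $(a,h)$ the Euclidean norm formed from the coefficients of $a$ and from $|h|_m$.

**Lemma 2.3.** *Let $b>0$ and $m\ge m_0$. The pairs for which $f\in\mathcal F$ and $\Delta_m(f)\le b$ can be covered by $C_b$ balls of bounded radius with the following property. Let $G(a,h)$ be $(I+A)^{-1}-I$ or $N-I$, and let $Q$ be a random linear functional with $\mathbf E|Q(M)|^2\le\sigma^2\|M\|_2^2$ for all $M$. Then the supremum and the Lipschitz constant of $Q(G(a,h))$ on each ball have second moments at most $C_b\sigma^2$.*

*Proof.* Shift invariance gives $|z^k\varphi|_m\le|\varphi|_{m+|k|}$ for every symbol $\varphi$. Together with (2.3), this has two consequences. First,

$$|h|_m\le C|h|_{m-2s}\le C|f-f_0|_m .$$

Second, $|\psi h|_m\le C|h|_m$ for scalar $\psi$ whose Fourier coefficients obey a fixed geometric bound, since $|h|_{m+k}\le C(1+k)^C|h|_m$.

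If $\Delta_m\le b$, then $\|A\|_2\le C_b$ and $I+A\ge I/C_b$. So the pairs lie in a bounded set of bounded dimension. Now allow complex coefficients, reading $|a|^2$ as $a(z)a(1/z)$. By the second consequence, $A$ is holomorphic and bounded in $\|\cdot\|_2$ on a complex neighborhood of this set of fixed radius.

By Cauchy's estimates, $(I+A)^{-1}$ and $N$ are holomorphic and bounded in operator norm on a complex polydisc of radius $\varepsilon_b$ about each point of the set. Their difference has rank at most $l$. Hence both choices of $G$ are bounded in $\|\cdot\|_2$ there. The Taylor coefficients of $G$ then satisfy $\|G_\alpha\|_2\le C_b\varepsilon_b^{-|\alpha|}$. Apply $Q$ term by term and use Minkowski's inequality on the ball of radius $\varepsilon_b/2$. ∎

### 2.3. The likelihood of the whole sample

Let $j=2^k$ and $m=n_k\ge m_0$. Divide the first $jm$ observations into $j$ blocks, and let $\xi_1,\dots,\xi_j$ be these blocks multiplied by $T_m(f_0)^{-1/2}$. Under $f$ the filtered blocks are uncorrelated. Passing to a linear function of the data can only decrease the quadratic form in the likelihood. Since $N(f_0)\le I$,

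$$-2\{L_n(f)-L_n(f_0)\}\ge S_n+\sum_{i=1}^j\xi_i'\{N(f)-I\}\xi_i-U, \tag{2.6}$$

where $U=\mathbf X'T_n(f_0)^{-1}\mathbf X-\sum_i\xi_i'N(f_0)\xi_i$.

The variable $U$ is the squared norm of a projection of the whitened data, of rank at most $j(l+d)$. By (2.1), $U\le2j(l+d)$ except with probability $C/j$.

Only adjacent blocks interact under $g_0$, and $\|\cdot\|_{f_0}\asymp\|\cdot\|_{g_0}$. So the joint covariance of the $\xi_i$ is at most $CI$, and (2.1) gives

$$\operatorname{var}\Bigl(\sum_i\xi_i'M\xi_i\Bigr)\le Cj\|M\|_2^2. \tag{2.7}$$

Put $\varepsilon=1/(4dm)$ and consider the inequality

$$\sum_i\xi_i'\{N(f)-I\}\xi_i\ge j\{(1-\varepsilon)\operatorname{tr}N(f)-dm-1\}. \tag{2.8}$$

We have it in two situations.

(I) By Lemma 2.3 and (2.7), except with probability $C_b/j$, (2.8) holds for all $f$ with $\Delta_m(f)\le b$.

(II) By (2.7), except with probability $C_m/j$, the operator norm of $j^{-1}\sum\xi_i\xi_i'-I$ is at most $\varepsilon$. Then (2.8) holds for all $f\in\mathcal F$.

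Let $\phi(\tau)=e^{-\tau}-1+\tau$. The inequality $\log y\le y-1$ gives $\phi(\tau)\ge2\log\cosh(\tau/2)$. By (2.5),

$$S_m+(1-\varepsilon)\operatorname{tr}N-dm\ \ge\ (1-\varepsilon)\sum_{i>l}\phi(\tau_i)-(l+1)w_m\ \ge\ 3\Delta_m-Cw_m .$$

Combine this with (2.4) and (2.6). Whenever (2.8) and the bound on $U$ hold, the left side of (2.6) is at least $j(3\Delta_m-C_1w_m)$, where $C_1$ depends on neither $b$ nor $m$.

By Lemma 2.2(a) we can therefore choose $m_*$ and $C_2$ such that, for $m=n_k\ge m_*$,

$$-2\{L_n(f)-L_n(f_0)\}\ge2^k(2\Delta_{n_k}-C_2) \tag{2.9}$$

whenever those two bounds hold. By (2.4), we can arrange that also

$$\Delta_n\le2^k(2\Delta_{n_k}+C_2),\qquad \Delta_{n_{k-1}}\le3\Delta_{n_k}+C_2 . \tag{2.10}$$

It remains to choose the block length, which will depend on $f$. This leads to our first main result.

**Theorem 2.4.** *There is a constant $C=C(d,s,\rho,\kappa)$ such that, for every $f_0\in\mathcal F$, every distribution satisfying (2.1), and all $1\le x\le n$,*

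$$\mathbf P\bigl\{L_n(f)-L_n(f_0)\le x-\tfrac14\Delta_n(f)\ \text{ for all } f\in\mathcal F\bigr\}\ge1-C/x .$$

*Proof.* We may assume that $x$, and hence $n$, is large. Take $b=7C_2$. Let $k_1$ be the largest $k$ with $n_k\ge m_*$, so that $n_{k_1}<2m_*$. Let $k_0$ be the largest $k\le k_1$ with $C_22^k\le x$. Then $2^{k_0}\ge x/C$.

Require the bound on $U$ and (I) for all $k_0\le k\le k_1$, and (II) for $k=k_1$. The probability that one of these fails is at most $C\sum_{k\ge k_0}2^{-k}\le C/x$.

Given $f$, let $k$ be the smallest index in $[k_0,k_1]$ with $\Delta_{n_k}(f)\le b$. If there is none, let $k=k_1$. In both cases (2.9) holds.

If $k=k_0$, then (2.9) and (2.10) give $-2\{L_n(f)-L_n(f_0)\}\ge\Delta_n-2x$.

If $k>k_0$, then $\Delta_{n_{k-1}}>b$, and so $\Delta_{n_k}>2C_2$. Thus $2\Delta_{n_k}-C_2\ge\frac12(2\Delta_{n_k}+C_2)$, and $-2\{L_n(f)-L_n(f_0)\}\ge\Delta_n/2$. ∎

**Remark 2.5.** The theorem applies to every submodel of $\mathcal F$ that contains $f_0$, whatever its parameterization. Uniformly in $f_0$, the likelihood ratio statistic is $O_p(1)$, and every global maximizer satisfies $\Delta_n(\hat f_n)=O_p(1)$. This is the optimal order, since Gaussian laws at bounded distance cannot be consistently distinguished. The set

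$$\{f:\sup L_n-L_n(f)\le C/\alpha\}$$

is a confidence set of level $1-\alpha$ for all $f_0$ and all $n\ge C/\alpha$.

**Remark 2.6.** Some restriction on the autoregressive roots is needed. For scalar white noise, the likelihood ratio against an unrestricted ARMA(1,1) is not tight; see Hannan [12].

## 3. Vector ARMA with unit roots

We now fix a process (1.2). The $Z_t$ are i.i.d. in $\mathbb R^d$ with mean zero, covariance $I$ and $\mathbf E|Z_1|^4<\infty$. The polynomial $\Theta_0$ has degree at most $q$ and $\det\Theta_0\not\equiv0$. Its zeros may lie anywhere.

Let $\mathcal K$ be a compact set, containing $\Phi_0$, of real polynomials $\Phi$ of degree at most $p$ with $\Phi(0)=I$ and $\det\Phi(z)\ne0$ for $|z|\le1$. The model is

$$\mathcal M=\{\Phi^{-1}g\,\Phi^{-*}:\Phi\in\mathcal K,\ g\in\mathcal G_q\}.$$

Taking $a=\det\Phi$ shows that $\mathcal M\subset\mathcal F$ for suitable $s$ and $\rho$. Put $\Psi=\Phi_0^{-1}\Theta_0$, viewed as a function of $\lambda$, so that $f_0=\Psi\Psi^*$. Adjoints are continued analytically from the real axis. Constants may now depend on $\Psi$.

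### 3.1. Local parameters

Let $\Omega=\{\omega\in[0,\pi]:\det f_0(\omega)=0\}$. At each $\omega\in\Omega$, the local Smith form [11] gives

$$\Psi(\omega+v)=E(v)D(v)F(v),\qquad D(v)=\operatorname{diag}\{(iv)^{\nu_1},\dots,(iv)^{\nu_d}\}, \tag{3.1}$$

with $0\le\nu_1\le\dots\le\nu_d$ and with $E,F$ analytic and invertible near zero. The dependence on $\omega$ is suppressed. For $\omega\in\{0,\pi\}$, $E$ and $F$ are real power series in $iv$.

We may assume that $F(0)$ is unitary. Indeed, write $F(0)=LU$ with $L$ lower triangular and $U$ unitary, and absorb the analytic matrix $DLD^{-1}$ into $E$.

For a Hermitian symbol $h$, separate the principal part at $v=0$:

$$D^{-1}E^{-1}h(\omega+v)E^{-*}D^{-*}=P_\omega(h)(v)+\Sigma_\omega(h)(v), \tag{3.2}$$

where $\Sigma_\omega(h)$ is analytic. Note that $P_\omega(f_0)=0$ and $\Sigma_\omega(f_0)=FF^*$.

The principal part belongs to the real vector space $\mathcal P_\omega$ of functions $\sum_{k\ge1}C_k(iv)^{-k}$ that are Hermitian for real $v$ and whose $(i,j)$ entry has a pole of order at most $\nu_i+\nu_j$. The $C_k$ are real if $\omega\in\{0,\pi\}$. Put $\mathcal P=\bigoplus_\omega\mathcal P_\omega$, with any norm $|\cdot|$, and

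$$P^n(h)(u)=P(h)(u/n),\qquad \mathcal C=\{P\in\mathcal P: I+P_\omega(u)\ge0\text{ for all }\omega\text{ and real }u\ne0\}.$$

The unit root parameter of $f$ is $P^n(f)$. The set $\mathcal C$ will be its limiting range.

To define the remaining parameter, let

$$e_k(v)=\tfrac12\mathbf 1_{\{k=1\}}+\sum_{t\ge1}\frac{t^{k-1}}{(k-1)!}e^{-itv},\qquad \operatorname{Im}v<0 .$$

This extends to a periodic meromorphic function with principal part $(iv)^{-k}$ at zero. It satisfies $\bar e_k=(-1)^ke_k$ on the real line. Partial fractions give

$$\Psi^{-1}h\Psi^{-*}=R(h)+\sum_{\omega\in\Omega\cup(-\Omega)}\sum_k\bar C_{\omega,k}\,e_k(\lambda-\omega), \tag{3.3}$$

where frequencies are taken modulo $2\pi$ and $R(h)$ is Hermitian with no real poles. The matrices $\bar C_{\omega,k}$ are the coefficients of the principal part of $F^{-1}P_\omega(h)F^{-*}$. If $C_k^n$ are the coefficients of $P^n_\omega(h)$, then

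$$n^k\bar C_{\omega,k}=F(0)^*C^n_kF(0)+O(|P^n|/n). \tag{3.4}$$

We use only symbols $h=g/|a_1a_2a_3|^2$ with $a_i\in\mathcal A$ and $g$ Hermitian of degree at most $3s$ with real coefficients. These lie in a compact family of finite-dimensional spaces, and so do the functions $R(h)$.

Hence the $L^2$ norm of $R$ is equivalent to its supremum $\|R\|$ on a fixed small strip about the real axis. Likewise, $\|R(h)\|+|P(h)|$ is equivalent to the supremum of $|h|$ on the axis or on the strip. For $f\in\mathcal F$ we write $R_f=R(f-f_0)$.

### 3.2. The limit process

Let $\mathbb H$ be the direct sum over $\omega\in\Omega$ of $L^2([0,1];\mathbb R^d)$ for $\omega\in\{0,\pi\}$ and $L^2([0,1];\mathbb C^d)$ otherwise. We regard it as a real Hilbert space and let $W$ be standard white noise on it.

Let $V\varphi(t)=\int_0^t\varphi$. Let $\Pi$ project onto the functions whose $j$th component at $\omega$ is orthogonal to all polynomials of degree less than $\nu_j$. This projection expresses the observation of Davis and Song [9] that initial values act like regression coefficients. Define the Hilbert–Schmidt operator

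$$A(P)=\Pi\Bigl(\bigoplus_\omega\sum_kC_{\omega,k}V^k\Bigr)\Pi .$$

Put $\mathsf D=\operatorname{diag}(\partial^{\nu_j})$. The functions $\varphi=\mathsf D^*\psi$ with $\psi\in C_c^\infty(0,1)$ are dense in the range of $\Pi$. Since $DP_\omega D^*$ is a polynomial, $\mathsf DA(P)\mathsf D^*$ is the differential operator with this symbol. Thus $A(P)$ is self-adjoint, and for such $\varphi$ in component $\omega$,

$$\langle\varphi,(I+A(P))\varphi\rangle=\frac1{2\pi}\int\hat\varphi(u)^*\{I+P_\omega(u)\}\hat\varphi(u)\,du. \tag{3.5}$$

There are two consequences. First, $A(P)$ has infinite rank if $P\ne0$, because a nonzero differential form with constant coefficients is nonzero on each of infinitely many disjoint subintervals.

Second, $I+A(P)$ is positive and invertible for $P\in\mathcal C$. Indeed, (3.5) is then at least $(4\pi)^{-1}\int_{|u|>u_0}|\hat\varphi|^2$ for some $u_0$. This bound extends to the range of $\Pi$, where it is positive for $\varphi\ne0$ because $\hat\varphi$ is entire. Invertibility follows as $A(P)$ is compact.

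So $\mathcal C$ lies in the open set $\mathcal U=\{P:I+A(P)>0\}$. On $\mathcal U$ define $G(P)=I-(I+A(P))^{-1}$ and

$$L^*(P)=\tfrac12Q_\infty(G(P))-c(P),\qquad c(P)=\tfrac12\operatorname{tr}\{\log(I+A(P))-G(P)\}. \tag{3.6}$$

Here $Q_\infty(G)=\sum\gamma_i\{W(\varphi_i)^2-1\}$, where $(\gamma_i,\varphi_i)$ are the eigenpairs of $G$. The Taylor argument of Lemma 2.3 gives a version of $L^*$ with analytic paths.

The process $L^*$ is a sum of independent terms $L^*_\omega(P_\omega)$. It is the Gaussian log-likelihood ratio of covariance $I+A(P)$ against $I$. Equivalently, one observes on $(0,1)$ a generalized process with polynomial spectral density $D(I+P_\omega)D^*$.

The next lemma is in the spirit of Kim and Pollard [17] and Cox [5].

**Lemma 3.1.** *Let $\mathcal S_1,\mathcal S_2\subset\mathcal U$ be nonempty and compact, and let $y\in\mathbb R$. Almost surely on the event $\{\max_{\mathcal S_1}L^*-\max_{\mathcal S_2}L^*=y\}$, every maximizer on $\mathcal S_1$ equals every maximizer on $\mathcal S_2$.*

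*Proof.* Fix an orthonormal basis $(\varphi_i)$ and put $W_i=W(\varphi_i)$. With the other coordinates fixed, $L^*(P)$ is quadratic in $W_i$, with derivative $Y_i(P)=W(G(P)\varphi_i)$. Each maximum is locally Lipschitz in $W_i$, so by Fubini's theorem it is almost surely differentiable. Its derivative then equals $Y_i(P)$ at every maximizer $P$.

The derivative of a locally Lipschitz function vanishes almost everywhere on a level set. So on the stated event, any two maximizers $P$ and $P'$ satisfy $Y_i(P)=Y_i(P')$ for all $i$.

If $P\ne P'$, then

$$G(P)-G(P')=(I+A(P'))^{-1}A(P-P')(I+A(P))^{-1}$$

has infinite rank. Hence some $2\dim\mathcal P+1$ of the differences $Y_i(P)-Y_i(P')$ have a nondegenerate Gaussian law, and this persists near $(P,P')$.

By Bulinskaya's lemma [2, Proposition 6.11], a $C^1$ random field from $\mathbb R^k$ to $\mathbb R^{k+1}$ with bounded densities almost surely has no zero. Countably many such neighborhoods cover $\{P\ne P'\}$. ∎

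Taking $\mathcal S_1=\mathcal S_2$ and $y=0$ for a sequence of expanding compact sets shows that $L^*$ almost surely has at most one maximizer on any given closed subset of $\mathcal C$.

### 3.3. Convergence of the likelihood

We have $x'\mathbf X=\langle T(\Psi)^*x,Z\rangle$. Let $\Pi_n$ be the projection of $\ell^2(\mathbb Z;\mathbb R^d)$ onto

$$\mathbb S_n=\{T(\Psi)^*x:\operatorname{supp}x\subset[1,n]\}.$$

We identify $A_n(h)$ with the operator on $\mathbb S_n$, extended by zero, whose form at $T(\Psi)^*x$ and $T(\Psi)^*y$ is $x'T(h)y$.

Write $Q(M)=\langle Z,MZ\rangle-\operatorname{tr}M$, so that $\mathbf EQ(M)^2\le\kappa\|M\|_2^2$. With $A_n=A_n(f-f_0)$,

$$L_n(f)-L_n(f_0)=\tfrac12Q\bigl(A_n(I+A_n)^{-1}\bigr)-\tfrac12\operatorname{tr}\{\log(I+A_n)-A_n(I+A_n)^{-1}\}. \tag{3.7}$$

Define $J_n:\mathbb H\to\ell^2$ by

$$(J_n\varphi)_t=\sum_{\omega\in\Omega}c_\omega\operatorname{Re}\Bigl\{e^{i\omega t}F(0)^*\sqrt n\int_{(t-1)/n}^{t/n}\varphi_\omega\Bigr\},\qquad 1\le t\le n,$$

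and by zero for other $t$. Here $c_\omega=1$ for $\omega\in\{0,\pi\}$ and $c_\omega=\sqrt2$ otherwise. The $J_n$ are uniformly bounded, and $J_n^*J_n\to I$ strongly by the Riemann–Lebesgue lemma.

**Lemma 3.2.** *Uniformly in $h$, with $R=R(h)$ and $P^n=P^n(h)$,*

$$\|A_n(h)-T_n(R)-J_nA(P^n)J_n^*\|_2=o(\sqrt n\|R\|+|P^n|). \tag{3.8}$$

*Consequently $|h|_n\asymp\sqrt n\|R\|+|P^n|$ for large $n$.*

*Proof.* Let $\chi_n$ be the projection onto $\ell^2[1,n]$. Since $a_0\Psi$ is a polynomial of degree at most $s$, the $nd$-dimensional spaces $\mathbb S_n$ and $\ell^2[1,n]$ share a subspace of codimension at most $ds$. So $\Pi_n-\chi_n$ has bounded rank, and

$$\|\Pi_nT(R)\Pi_n-T_n(R)\|_2\le C\|R\| .$$

Every $y\in\mathbb S_n$ vanishes for $t>n$ and satisfies the stable recursion $a_0(\mathrm B^{-1})y_t=0$ for $t\le-s$. Therefore, for some $\rho_1<1$,

$$|y_t|\le C\rho_1^{|t|}\|y\|,\qquad t\le0. \tag{3.9}$$

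We claim that

$$\Pi_nJ_n-J_n\Pi\to0\quad\text{strongly}. \tag{3.10}$$

On a sequence $e^{i\omega t}\psi(t/n)$, convolution by $\Psi$ acts through the Taylor series of $\Psi(\omega+v)$ with $v=-i\partial_t$. The series terminates if $\psi$ is a polynomial. If $\psi\in C_c^\infty$, truncation at order $N$ gives a relative $\ell^2$ error $O(n^{-N-1})$.

First let $\varphi=\mathsf D^*\psi$ in component $\omega$. Let $E_N$ be the Taylor polynomial of $E^{-*}$ of order $N=\nu_d$, and put

$$x_t=c_\omega n^{-1/2}\operatorname{Re}\{e^{i\omega t}E_N(-i\partial_t)\operatorname{diag}(n^{\nu_j})\psi(t/n)\}.$$

This is supported in $[1,n]$, and (3.1) gives $T(\Psi)^*x=J_n\varphi+o(1)$. So (3.10) holds on the range of $\Pi$.

Next let $\varphi$ be a polynomial with $\mathsf D\varphi=0$, and put

$$\tilde y_t=c_\omega n^{-1/2}\operatorname{Re}\{e^{i\omega t}F^{-1}(-i\partial_t)\varphi(t/n)\},\qquad t\in\mathbb Z .$$

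Then $T(\Psi)\tilde y=0$, so $\sum_ty_t'\tilde y_t=0$ for $y\in\mathbb S_n$. By (3.9), $\|\Pi_n\chi_n\tilde y\|=O(n^{-1/2})$. Also $\chi_n\tilde y=J_n\varphi+o(1)$. This proves (3.10) on the kernel of $\Pi$.

The form of $A_n(h)$ at $y_1,y_2\in\mathbb S_n$ is $(2\pi)^{-1}\int\hat y_1^*\Psi^{-1}h\Psi^{-*}\hat y_2\,d\lambda$. The integrand is periodic and analytic in a strip. Move the contour slightly into $\operatorname{Im}\lambda<0$ and insert (3.3). This gives

$$A_n(h)=\Pi_n\{T(R)+\mathsf V\}\Pi_n,$$

where $\mathsf V$ is the one-sided convolution defined by the series for the $e_k$.

By (3.4), the entries of $\mathsf V$ are bounded by $C|P^n|n^{-1}(1+|t-t'|/n)^C$. By (3.9), replacing $\mathsf V$ with $\chi_n\mathsf V\chi_n$ changes $A_n(h)$ by $O(n^{-1/2}|P^n|)$ in $\|\cdot\|_2$. Approximating the kernels of the $V^k$ by step functions and using (3.4) gives

$$\chi_n\mathsf V\chi_n=J_n\Bigl(\bigoplus_\omega\sum_kC^n_{\omega,k}V^k\Bigr)J_n^*+o(|P^n|)$$

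in the same norm. The middle operator is Hilbert–Schmidt and is linear in the finite-dimensional parameter $P^n$. So (3.10) yields (3.8).

Finally, $\|T_n(R)\|_2^2=\frac n{2\pi}\int\operatorname{tr}R^2+O(\|R\|^2)$. For a fixed Hilbert–Schmidt operator $M$, approximation by finite rank gives

$$\|J_nMJ_n^*\|_2\to\|M\|_2,\qquad \operatorname{tr}\{T_n(R)J_nMJ_n^*\}=o(\sqrt n\|R\|). \tag{3.11}$$

The map $P\mapsto A(P)$ is injective, and the norm equivalence follows. ∎

Suppose that $f_n\in\mathcal F$ and that $\Delta_n(f_n)$ is bounded. By Lemma 3.2,

$$\|R_{f_n}\|=O(n^{-1/2}),\qquad |P^n(f_n)|=O(1),\qquad f_n-f_0=O(n^{-1/2}). \tag{3.12}$$

Setting $v=u/n$ in (3.2) shows that all limit points of $P^n(f_n)$ lie in $\mathcal C$. Conversely, the first two bounds in (3.12) imply that $\Delta_n(f_n)$ is bounded. To see this, note that the limit points lie in $\mathcal C\subset\mathcal U$, so (3.8) keeps the spectrum of $I+A_n$ away from zero.

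Define the regular and unit root parts of the likelihood by

$$L_n^{\mathrm r}(R)=\tfrac12Q(T_n(R))-\frac n{8\pi}\int_{-\pi}^\pi\operatorname{tr}R^2,\qquad L_n^{\mathrm u}(P)=\tfrac12Q(J_nG(P)J_n^*)-c(P).$$

Expanding $R$ in its Fourier series shows that $L_n^{\mathrm r}$ is Lipschitz in $\sqrt nR$ on bounded sets, with a constant that is $O_p(1)$.

**Lemma 3.3.** *For each $b$, uniformly over $f\in\mathcal F$ with $\Delta_n(f)\le b$,*

$$L_n(f)-L_n(f_0)=L_n^{\mathrm r}(R_f)+L_n^{\mathrm u}(P^n(f))+o_p(1). \tag{3.13}$$

*Moreover, $L_n^{\mathrm u}\stackrel{\mathrm d}{\to}L^*$ uniformly on compact subsets of $\mathcal U$.*

*Proof.* We begin with the second claim, using the usual approximation of quadratic forms (compare Nabeya and Tanaka [18]). By Lindeberg's theorem, the variables $\langle Z,J_n\varphi\rangle$ converge jointly to $W(\varphi)$. Hence $Q(J_nMJ_n^*)\stackrel{\mathrm d}{\to}Q_\infty(M)$ jointly for operators of finite rank. The variance bound extends this to Hilbert–Schmidt operators. The Taylor argument of Lemma 2.3 gives local Lipschitz constants that are $O_p(1)$, and hence tightness.

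Now take a deterministic sequence $f_n$ with $\Delta_n(f_n)\le b$. Pass to a subsequence along which $P^n(f_n)\to P\in\mathcal C$. The operator $T_n(R_{f_n})$ is bounded in $\|\cdot\|_2$ and tends to zero in operator norm. By (3.8), for each polynomial $\psi$ with $\psi(0)=0$,

$$\|\psi(A_n)-\psi'(0)T_n(R_{f_n})-J_n\psi(A(P))J_n^*\|_2\to0 .$$

All the spectra lie in a compact subinterval of $(-1,\infty)$. Approximating $\psi(x)/x$ uniformly extends the statement to smooth $\psi$.

Take $\psi(x)=x/(1+x)$ to handle the first term of (3.7). For the second, take $\psi(x)=x^{-1}\{\log(1+x)-x/(1+x)\}$, form $\operatorname{tr}\{A_n\psi(A_n)\}$, and use (3.11). This proves (3.13) along every deterministic sequence.

By Lemma 2.3 with $m=n$ and by (3.7), the left side of (3.13) is Lipschitz in $(a,h)$, with an $O_p(1)$ constant, on each of boundedly many balls. On these balls $A_n$ is Lipschitz in $(a,h)$. By Lemma 3.2, so is $(\sqrt nR_f,P^n(f))$. The right side therefore has the same Lipschitz property, and finite nets give uniformity. ∎

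### 3.4. The maximum likelihood estimator

We still have to show that the unit root parameter can be varied freely within the model. Let

$$\mathcal C^\circ=\{(1-\eta)P:P\in\mathcal C,\ 0<\eta<1\},$$

which is a dense subset of $\mathcal C$.

**Lemma 3.4.** *Let $f_n=\Phi_n^{-1}g_n\Phi_n^{-*}$, where $\Phi_n\in\mathcal K$ and $g_n$ is Hermitian of degree at most $q$ with real coefficients. Suppose that $f_n\to f_0$ uniformly and that $P(f_n)=O(1/n)$. For each $P\in\mathcal C^\circ$ and all large $n$, there is $f_n'\in\mathcal M$ with $f_n'-f_n=O(1/n)$ and $P^n(f_n')=P$.*

*Proof.* Every limit point $\Phi$ of $(\Phi_n)$ satisfies $\Phi f_0\Phi^*=\Theta\Theta^*$ for some $\Theta$ of degree at most $q$ with $\Theta(0)$ invertible. We show that the map

$$h\mapsto P(\Phi^{-1}h\Phi^{-*}) \tag{3.14}$$

sends the Hermitian trigonometric polynomials of degree at most $q$ onto $\mathcal P$. Without the bound on the degree this is Hermite interpolation. Also, $h=\Theta M\Theta^*$ is sent to zero for every Hermitian trigonometric polynomial $M$, because then $\pm\Phi^{-1}h\Phi^{-*}\le Cf_0$.

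Consider the vector Laurent polynomials modulo left multiples of $\Theta$. This quotient is finite-dimensional, and $z$ acts invertibly on it. Division in ascending powers reduces any finite set of its elements to the form $z^Nc(z)$ with $\deg c<q$, for a single $N$. Hence the polynomials of degree less than $q$ span the quotient.

We can therefore write $h=\Theta y+c_1$ and $y^*=\Theta y_1+c_2$ with $\deg c_i<q$. Then

$$h=\Theta y_1^*\Theta^*+\Theta c_2^*+c_1 .$$

The last two terms have degree at most $q$. Taking Hermitian parts proves that (3.14) is onto.

By compactness, the maps (3.14) for $\Phi_n$ have uniformly bounded right inverses for large $n$. The target $v\mapsto P(nv)$ has coefficients $O(1/n)$. So we can add a term of order $1/n$ to $g_n$ and obtain $f_n'$ with $P^n(f_n')=P$.

It remains to check that $f_n'\ge0$. For some $\eta>0$ we have $I+P_\omega\ge\eta I$. On a fixed small neighborhood of zero, $\Sigma_\omega(f_n')\to FF^*$ uniformly and $FF^*\ge(1-\eta/2)I$. So (3.2) is positive there for large $n$. Away from the unit roots, $f_n'\to f_0>0$ uniformly. ∎

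For the $\sqrt n$ theory, write $\vartheta=(\Phi,g)$, and let $\dot f_\gamma$ be the derivative of $f$ at $\vartheta_0=(\Phi_0,\Theta_0\Theta_0^*)$ in the direction $\gamma$. Let

$$\mathcal T=\{\gamma:P(\dot f_\gamma)=0\}$$

be the space of directions that preserve the unit root structure to first order. For $\gamma\in\mathcal T$ put $R_\gamma=\Psi^{-1}\dot f_\gamma\Psi^{-*}$, and let $\bar R_\gamma$ be its mean over $\lambda$. Define symmetric operators $\mathcal I$ and $\mathcal J$ on $\mathcal T$ by

$$\gamma'\mathcal I\gamma=\frac1{4\pi}\int_{-\pi}^\pi\operatorname{tr}R_\gamma^2,\qquad \gamma'\mathcal J\gamma=\gamma'\mathcal I\gamma+\tfrac14\{\operatorname{var}(Z_1'\bar R_\gamma Z_1)-2\operatorname{tr}\bar R_\gamma^2\}.$$

We can now state the limit theorem.

**Theorem 3.5.** *With probability tending to one, $L_n$ attains its maximum on $\mathcal M$. Let $\hat f_n$ be any global maximizer.*

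*(i) The process $L^*$ almost surely has a unique maximizer $\hat P$ on $\mathcal C$. Its components $\hat P_\omega$ are independent, and $P^n(\hat f_n)\stackrel{\mathrm d}{\to}\hat P$. In particular, jointly over $\omega\in\Omega$ and locally uniformly in $u\in\mathbb C$,*

$$n^{\nu_i+\nu_j}\bigl[E(u/n)^{-1}\hat f_n(\omega+u/n)E(u/n)^{-*}\bigr]_{ij}\stackrel{\mathrm d}{\to}\bigl[D(u)\{I+\hat P_\omega(u)\}D(u)^*\bigr]_{ij}. \tag{3.15}$$

*(ii) Suppose also that $\Phi_0$ is interior to $\mathcal K$ and that $\vartheta_0$ is the only parameter giving $f_0$. Both conditions are automatic if $p=0$. Then, jointly with (i),*

$$\sqrt n(\hat\vartheta_n-\vartheta_0)\stackrel{\mathrm d}{\to}\mathrm N(0,\mathcal I^{-1}\mathcal J\mathcal I^{-1})\quad\text{on }\mathcal T .$$

*This limit is independent of $\hat P$ if the third moments of $Z_1$ vanish.*

*Proof.* For large $n$ the sets $\{f\in\mathcal M:\Delta_n(f)\le b\}$ are compact. Indeed, $g$ is bounded on such a set and limit points have $T_n(f)>0$. This excludes $\det g\equiv0$, in which case $f$ would annihilate a polynomial vector of bounded degree. Theorem 2.4 now gives existence of the maximum and $\Delta_n(\hat f_n)=O_p(1)$.

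(i) By (3.12), $\hat P_n=P^n(\hat f_n)$ is tight, and its weak limit points are supported on $\mathcal C$. Fix $P\in\mathcal C^\circ$. Lemma 3.4 holds for every sequence with $\Delta_n\le b$, and hence uniformly on that set. Apply it to $\hat f_n$.

The resulting $f_n'$ has $\Delta_n(f_n')=O_p(1)$ and $\sqrt n\|R_{f_n'}-R_{\hat f_n}\|\to0$ in probability. Since $L_n(\hat f_n)\ge L_n(f_n')$, (3.13) gives

$$L_n^{\mathrm u}(\hat P_n)\ge L_n^{\mathrm u}(P)-o_p(1).$$

Thus every joint limit point $(\hat P,L^*)$ of $(\hat P_n,L_n^{\mathrm u})$ satisfies $L^*(\hat P)\ge L^*(P)$ on a countable dense subset of $\mathcal C$. So $\hat P$ is a maximizer, and it is unique by Lemma 3.1. This identifies the limit. Independence holds because $\mathcal C$ is a product over $\omega$. Formula (3.15) follows from (3.2) and $F(0)F(0)^*=I$.

(ii) We first show that $\gamma\mapsto\dot f_\gamma$ is injective. Suppose that $\dot f_\gamma=0$ for $\gamma=(\dot\Phi,\dot g)$, and let $\Theta$ be the Fejér–Riesz factor of $\Theta_0\Theta_0^*$. With $\dot\Theta=\dot\Phi\Phi_0^{-1}\Theta$, we have

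$$\dot g=\dot\Theta\Theta^*+\Theta\dot\Theta^* .$$

By definition $\dot\Theta$ is analytic in $|z|\le1$. Solving the display for $\dot\Theta$ shows that it is also analytic in $|z|>1$ and is $O(|z|^q)$. So it is a polynomial of degree at most $q$. The pairs $(\Phi_0+t\dot\Phi,\Theta+t\dot\Theta)$ all give $f_0$. By the hypothesis $\dot\Phi=0$, and then $\dot g=0$.

Compactness and (3.12) give $\hat\vartheta_n\to\vartheta_0$ in probability. Injectivity then makes $\hat\gamma_n=\sqrt n(\hat\vartheta_n-\vartheta_0)$ tight. Since $P(\hat f_n)=O_p(1/n)$, its limit points are supported on $\mathcal T$.

Conversely, for $\gamma\in\mathcal T$ the parameter $\vartheta_0+\gamma/\sqrt n$ satisfies the hypotheses of Lemma 3.4. So every pair $(\gamma,P)\in\mathcal T\times\mathcal C^\circ$ is attained in the limit by elements of $\mathcal M$.

By the martingale central limit theorem, jointly with the convergence to $W$,

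$$L_n^{\mathrm r}(R_\gamma/\sqrt n)\stackrel{\mathrm d}{\to}\gamma'\zeta-\tfrac12\gamma'\mathcal I\gamma,\qquad \zeta\sim\mathrm N(0,\mathcal J).$$

The pair $(\zeta,W)$ is Gaussian, and its cross-covariances involve only third moments. As in (i), every limit point of $(\hat\gamma_n,\hat P_n)$ maximizes the sum of this quadratic and $L^*$. Hence $\hat\gamma_n\stackrel{\mathrm d}{\to}\mathcal I^{-1}\zeta$. ∎

**Remark 3.6.** Differentiating (3.15) gives the rates (1.4), and they cannot be improved. The set $\mathcal C$ has nonempty interior, since it contains a neighborhood of $\operatorname{diag}(\mathbf 1_{\{\nu_j>0\}}u^{-2\nu_j})$. By Lemma 3.4, each point of $\mathcal C^\circ$ is the local parameter of a sequence with bounded $\Delta_n$. Under Gaussian noise, such a sequence cannot be consistently distinguished from $f_0$.

**Remark 3.7.** Part (i) does not require identifiability, so $p$ and $q$ may both be overstated. The law of $\hat P_\omega$ depends only on the partial multiplicities and on whether the root is real. By Hurwitz's theorem, the $2\sum_j\nu_j$ zeros of $\det\hat f_n$ near $\omega$ converge at rate $n$.

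**Remark 3.8.** For $d=1$ and a simple root at $\omega=0$, we have $P(u)=\beta^2/u^2$, and $A(P)$ has nonzero eigenvalues $\beta^2/(\pi^2k^2)$. Then (3.6) is the limit process of Davis and Dunsmuir [8]. In particular, the global convergence conjectured in [9, Remark 3.2] holds under our moment assumption.

## 4. Testing for the cointegration rank

Let $X_t=Y_t-Y_{t-1}$ follow the model of Section 3. For $1\le r\le d$, the hypothesis that $Y_t$ has at least $r$ cointegrating relations is

$$\mathcal M_r=\{f\in\mathcal M:\operatorname{rank}f(0)\le d-r\}.$$

This reverses the roles of null and alternative in Johansen's test [16]. Define

$$\mathrm{GLR}_n=2\Bigl\{\sup_{\mathcal M}L_n-\sup_{\mathcal M_r}L_n\Bigr\}.$$

By Theorem 2.4, this statistic is tight uniformly over the whole null hypothesis.

Suppose that, at $\omega=0$, exactly $r$ of the $\nu_j$ equal one and the others equal zero. This is the usual case in which there are exactly $r$ cointegrating relations and no further degeneracy. Unit roots at other frequencies are arbitrary.

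Partition the coordinates into blocks of sizes $d-r$ and $r$. The elements of $\mathcal P_0$ are given by

$$I+P_0(u)=\begin{pmatrix}I&0\\ \beta/(iu)&I\end{pmatrix}\begin{pmatrix}I&0\\0&I+K/(iu)+\Gamma/u^2\end{pmatrix}\begin{pmatrix}I&0\\ \beta/(iu)&I\end{pmatrix}^*, \tag{4.1}$$

where $\beta$ is a real $r\times(d-r)$ matrix, $K$ is real skew-symmetric and $\Gamma$ is real symmetric. The positivity constraint becomes

$$u^2I-iuK+\Gamma\ge0\quad\text{for all real }u. \tag{4.2}$$

At $u=0$ the matrix $D(I+P_0)D^*$ has rank $d-r+\operatorname{rank}\Gamma$. By (3.2), the limit points of null sequences with bounded $\Delta_n$ therefore have $\Gamma=0$. Then (4.2) forces $K=0$.

Conversely, every $(\beta,0,0)$ can be reached from within $\mathcal M_r$. In the proof of Lemma 3.4, replace $E$ at $\omega=0$ by

$$E_n=E\begin{pmatrix}I&0\\ \beta/n&I\end{pmatrix},$$

and require the principal part formed with $E_n$ to vanish. These linear conditions differ from the original ones by $O(1/n)$, so they can again be met by a change of order $1/n$ in $g_n$. Near zero we then have

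$$f_n'=E_nD\Sigma_nD^*E_n^*,\qquad \Sigma_n\to FF^* .$$

Hence $f_n'\in\mathcal M_r$, and $P_0^n(f_n')\to(\beta,0,0)$ by (4.1). The components at the other frequencies are prescribed as before.

The limit likelihood can be written more explicitly. Let $(W_1,W_2)$ be the standard Brownian motion at frequency zero, and put $\bar W_1=W_1-\int_0^1W_1$. Let $\Lambda(K,\Gamma;W_2)$ be the process (3.6) in dimension $r$ with all $\nu_j=1$.

By (3.5), the factorization (4.1) carries over to $I+A(P_0)$. It says that the second block is shifted by $\beta\bar W_1$. The Cameron–Martin formula, applied conditionally on $W_1$, gives

$$L_0^*(\beta,K,\Gamma)=\int_0^1(\beta\bar W_1)'dW_2-\frac12\int_0^1|\beta\bar W_1|^2+\Lambda\Bigl(K,\Gamma;\,W_2-\beta\int_0^{\cdot}\bar W_1\Bigr). \tag{4.3}$$

When $K=\Gamma=0$, the maximum is attained at

$$\tilde\beta=\int_0^1dW_2\,\bar W_1'\Bigl(\int_0^1\bar W_1\bar W_1'\Bigr)^{-1}.$$

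For $r=d$ the terms involving $\beta$ are absent.

**Theorem 4.1.** *Under the above assumption on the multiplicities at zero,*

$$\mathrm{GLR}_n\stackrel{\mathrm d}{\to}\zeta_{d,r}:=2\max L_0^*(\beta,K,\Gamma)-\int_0^1|\tilde\beta\bar W_1|^2,$$

*where the maximum is over all $\beta$ and all $(K,\Gamma)$ satisfying (4.2). The law of $\zeta_{d,r}$ depends only on $d$ and $r$, and it has no atoms in $(0,\infty)$. If $r\ge2$, it has no atom at zero, and*

$$\mathbf P\{\operatorname{rank}\hat f_n(0)\le d-r\}\to0. \tag{4.4}$$

*If instead $\operatorname{rank}f_0(0)>d-r$, then $\mathrm{GLR}_n\to\infty$ in probability.*

*Proof.* Let $\tilde f_n$ maximize $L_n$ on the closed submodel $\mathcal M_r$. Theorem 2.4 gives $\Delta_n(\tilde f_n)=O_p(1)$. The proof of Theorem 3.5(i), with the version of Lemma 3.4 just obtained, shows that $P^n(\tilde f_n)$ converges jointly with $P^n(\hat f_n)$. Its limit has component $(\tilde\beta,0,0)$ at zero and components $\hat P_\omega$ at the other frequencies.

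Apply the restricted version of Lemma 3.4 to $\hat f_n$, and compare the result with $\tilde f_n$ using (3.13). Letting the target range over a countable dense set gives

$$L_n^{\mathrm r}(R_{\tilde f_n})\ge L_n^{\mathrm r}(R_{\hat f_n})-o_p(1).$$

Applying the unrestricted version to $\tilde f_n$ gives the reverse inequality. So the regular parts cancel in $\mathrm{GLR}_n$, as do the contributions of the other frequencies. This gives the limit.

Lemma 3.1, applied to expanding compact subsets of the two parameter sets, excludes atoms at every $y>0$.

Now let $r\ge2$ and fix a skew-symmetric $K\ne0$. The curve $(\tilde\beta,tK,t^2K'K/4)$ satisfies (4.2) for both signs of $t$, because the matrix in (4.2) equals $(uI-itK/2)^2$. If $\zeta_{d,r}=0$, the derivative of $L_0^*$ along this curve vanishes at $t=0$.

Let $\dot A=A(0,K,0)$, acting on the second block, and put $\mu=\tilde\beta\bar W_1$. By (4.3), the derivative is

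$$\tfrac12Q_\infty(\dot A)-W(\dot A\mu)+\tfrac12\langle\mu,\dot A\mu\rangle .$$

Given $W_1$, the function $\mu$ is a linear function of $W_2$ of finite rank, while $\dot A$ has infinite rank. The derivative is therefore a nonconstant Gaussian quadratic functional, and it vanishes with probability zero. The event in (4.4) implies $\mathrm{GLR}_n=0$, so (4.4) follows from the portmanteau theorem.

Finally, suppose that $\operatorname{rank}f_0(0)>d-r$. By (3.12), $\inf_{\mathcal M_r}\Delta_n\to\infty$. Theorem 2.4 then gives $L_n(f_0)-\sup_{\mathcal M_r}L_n\to\infty$ in probability. ∎

**Remark 4.2.** The rank can be estimated by testing $r=d,d-1,\dots,1$ in turn and stopping at the first acceptance. If the multiplicities at zero are at most one and the critical values are positive $(1-\alpha)$ quantiles, a true rank $r\ge1$ is selected with limiting probability $1-\alpha$. A true rank of zero is selected with probability tending to one. The limit $\tilde\beta$ of the restricted estimator has the mixed normal form found by Phillips [20].

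**Remark 4.3.** In model (1.1), the MLE reproduces the unit root exactly with limiting probability about $0.65$ [8]. Equation (4.4) shows that this pile-up on the null hypothesis disappears for $r\ge2$. The cause is the skew-symmetric parameter $K$, which can move in both directions and is absent when $r=1$.

## 5. Unit roots and differencing

Consider a vector ARMA process $Y_t$ with autoregressive unit roots at known frequencies, possibly with a polynomial or seasonal trend. A scalar differencing operator of high enough order removes both the unit roots and the trend. In general it also creates moving average unit roots, with multiplicities that depend on the unknown integration and cointegration structure.

Theorems 2.4 and 3.5 need no knowledge of these multiplicities for their validity. They therefore cover the exact likelihood of differenced I(1), I(2) and seasonally cointegrated systems. Theorem 2.4 also covers restricted parameterizations and state space models with more shocks than observed series. It implies that, among finitely many submodels of $\mathcal F$, a penalized likelihood criterion with diverging penalty differences asymptotically never prefers a more heavily penalized model to one that contains $f_0$.

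The results have some limits. The limit theorems hold for a fixed true process, whereas Theorem 2.4 is uniform. The constant in that theorem has not been optimized, and we have not tabulated the quantiles of $\zeta_{d,r}$. Estimators based on non-Gaussian likelihoods are not treated.
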